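# The continuous Lovász Local Lemma via fractional covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernshteyn proved that a continuous constraint satisfaction problem has a continuous solution if $p\cdot\mathsf{vdeg}^{\mathsf{ord}}<1$. We replace the exponent $\mathsf{ord}$ by the load of any locally defined fractional cover of the dependency graph by finite sets. The resulting criterion includes both his condition and the condition $p2^d<1$ of Brandt, Grunau and Rozhoň. For free actions of every countable amenable group, it gives continuous solutions under the classical condition $epd\le1$, and in fact up to Shearer's optimal threshold. It also gives a polynomial criterion for dependency graphs with bounded neighbourhood independence, and the optimal threshold for Baire measurable solutions.

## 1. Introduction

### Setting

We follow [B1]. A *constraint* $v$ on a set $X$ of variables is a set of forbidden colourings $\operatorname{dom}(v)\to k=\{0,\dots,k-1\}$, where $\operatorname{dom}(v)\subseteq X$ is finite and nonempty. A *CSP* $\mathcal B$ is a set of constraints. A *solution* is a map $X\to k$ that violates none of them. Let $\mathbb P[v]$ be the probability that a uniformly random colouring violates $v$.

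We assume that every set $K_x=\{v\in\mathcal B:x\in\operatorname{dom}(v)\}$ is finite, and put
$$p=\sup_v\mathbb P[v],\qquad \mathsf{vdeg}=\sup_x|K_x|,\qquad \mathsf{ord}=\sup_v|\operatorname{dom}(v)|.$$
The *dependency graph* $G$ joins distinct constraints that share a variable. The graph $G_X$ joins distinct variables that share a constraint. We write $d\ge2$ for an integer bounding the degrees of $G$, and
$$\tau_d=\frac{(d-1)^{d-1}}{d^d}>\frac1{ed}.$$
If $p<\tau_d$, then a solution exists by Shearer's theorem [Sh] and compactness.

Suppose $X$ is a zero-dimensional Polish space. Then $\mathcal B$ is *continuous* [B1, Definition 1.5] if the following holds for every $B\subseteq k^n$ and all clopen $U_2,\dots,U_n$: the set of $x_1$ such that $B$, placed on some tuple of distinct points $(x_1,\dots,x_n)\in X\times U_2\times\dots\times U_n$, belongs to $\mathcal B$ is clopen.

### Previous results

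Two general criteria are known, and neither implies the other.

- Bernshteyn [B1, Theorem 1.6] obtains continuous and Borel solutions when $p\cdot\mathsf{vdeg}^{\mathsf{ord}}<1$.
- Brandt, Grunau and Rozhoň [BGR], extending Brandt, Maus and Uitto [BMU], give a deterministic $O(\log^*n)$-round LOCAL algorithm for fixed $d$ when $p2^d<1$. By [B2], this gives Borel solutions and, under suitable topological assumptions, continuous ones.

Both criteria fail at equality [T], so an improvement must use more about the CSP. The following structural results are known for Borel solutions.

- Csóka, Grabowski, Máthé, Pikhurko and Tyros [CGMPT] need only $ep(d+1)<1$ under subexponential growth.
- Bernshteyn and Yu [BY] need $p(e(d+1))^s<1$ when the exponential growth rate of $G$ is less than $s$.
- Bernshteyn and Weilacher [BW] need $p(e(d+1))^{s+1}\le1$ when $G_X$ has separation index at most $s$. This gives Baire measurable solutions under a quadratic condition.

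For arbitrary amenable groups, Glasner and Liu [GL] recently proved dynamical comparison, and Elek and Timár [ET] proved Borel almost finiteness. These are statements about matchings and tilings. To my knowledge, no continuous or Borel Local Lemma with a polynomial criterion was known for all amenable groups. The recent $\operatorname{poly}(\log\log n)$-round algorithm [FGHMN] is randomized and does not yield continuous solutions.

### The main theorem

For a finite graph $H$, a vector $w\in(0,\infty)^{V(H)}$ and a set $U\subseteq V(H)$, let
$$Z_U(w)=\sum_{I\subseteq U\text{ independent}}\ \prod_{v\in I}(-w(v)).$$
Call $w$ *admissible* for $H$ if $Z_U(w)>0$ for all $U$. This is Shearer's condition for the finite Local Lemma.

A *cover* is a family $\mathcal C$ of nonempty finite subsets of $\mathcal B$, with weights $y_C>0$, such that each constraint lies in finitely many members and
$$\sum_{C\ni u,v}y_C\ge1\qquad\text{for every edge }uv\text{ of }G.$$
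Its *load* is $\sup_v\sum_{C\ni v}y_C$. If a construction lists a set several times, we add the weights.

For the topological statement we need a notion of locality. A *network* is a bounded-degree graph $\mathcal N$ on $X$ in which every $\operatorname{dom}(v)$ is a clique, together with a labelling of $X$ by finitely many labels. The *$R$-view* of $x$ is the rooted ball of radius $R$ about $x$, with its labels and all constraints whose domains it contains.

The data $(C,y_C,w_C)_{C\in\mathcal C}$ are *local* if there is $R\ge1$ such that, for each $x$, the sets $C$ meeting $K_x$ lie in the $R$-view of $x$, and their data are determined by that view in an isomorphism-invariant way.

A network is *continuous* if its labelling is continuous, neighbourhoods of clopen sets are clopen, and it has *identifiers*: for every $R$, some continuous finite colouring of $X$ is injective on every $R$-ball.

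**Theorem 1.** Let $(\mathcal C,y)$ be a cover, and let $w_C$ be admissible for $G[C]$ for each $C\in\mathcal C$. Suppose that
$$\mathbb P[v]<\prod_{C\ni v}w_C(v)^{y_C}\qquad\text{for all }v\in\mathcal B.\tag{1}$$

- **(a)** If $X$ is standard Borel and $\mathcal B,\mathcal C,y,w$ are Borel, then $\mathcal B$ has a Borel solution.
- **(b)** If $\mathcal B$ is continuous and the data are local in a continuous network, then $\mathcal B$ has a continuous solution.
- **(c)** On $n$-vertex networks, with $k$, the degree bound and the local rule for the data fixed, a deterministic LOCAL algorithm finds a solution in $O(\log^*n)$ rounds.

**Corollary 2.** Given a cover of load at most $M$, condition (1) holds with all $w_C$ equal to one constant in either of these cases:

- $p<\tau_d^{\,M}$;
- all members of the cover have size at most $r$, and $p\,r^M<1$.

The cover by the nonempty sets $K_x$, with weight $1$, gives $p\cdot\mathsf{vdeg}^{\mathsf{ord}}<1$. The cover by the edges of $G$ gives $p2^d<1$. If any two adjacent constraints share at least $m$ variables, we may give each $K_x$ weight $1/m$, so $p\cdot\mathsf{vdeg}^{\mathsf{ord}/m}<1$ suffices.

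Part (b) assumes identifiers, which [B1, Theorem 1.6] does not need. They exist automatically in the setting of the next theorem, which includes the dynamical applications in [B1]. Part (a) needs no such assumption.

### Consequences

Let a countable group $\Gamma$ act freely and continuously on a zero-dimensional Polish space $X$. A CSP on $X$ has *bounded diameter* if there is a finite $D\subseteq\Gamma$ such that $\operatorname{dom}(v)\subseteq Dx$ whenever $x\in\operatorname{dom}(v)$. For a nonempty finite $F\subseteq\Gamma$, put
$$\mathsf{ord}_F=\sup_v\frac{|F\cdot\operatorname{dom}(v)|}{|F|}\le\mathsf{ord}.$$

**Theorem 3.** A continuous CSP of bounded diameter on $X$ has a continuous solution if, for some $F$,
$$p\cdot\min\{|F|\,\mathsf{vdeg},\ 1/\tau_d\}^{\mathsf{ord}_F}<1.$$
If $\Gamma$ is amenable, it has a continuous solution whenever $p<\tau_d$, and in particular whenever $epd\le1$.

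The choice $F=\{1\}$ recovers Bernshteyn's condition. The threshold $\tau_d$ cannot be raised for any infinite group (Section 6).

Our last theorem needs no group action. Let
$$\operatorname{egr}(G)=\lim_{R\to\infty}\Big(\sup_v|B_G(v,R)|\Big)^{1/R}.$$
Following [CJMST], $G_X$ has *finite asymptotic separation index* if there is $s$ such that, for every $R$, some Borel partition $X=U_0\sqcup\dots\sqcup U_s$ makes all components of all the graphs $G_X^R[U_i]$ finite. Here $G_X^R$ joins distinct points at distance at most $R$.

**Theorem 4.** A Borel CSP has a Borel solution in each of the following cases.

- **(i)** No vertex of $G$ has more than $\alpha$ pairwise nonadjacent neighbours, where $\alpha\ge1$, and $p(ed)^{2\alpha^2}\le1$.
- **(ii)** $p<\tau_d^{\,(\operatorname{egr}(G)+1)/2}$.
- **(iii)** $G_X$ has finite asymptotic separation index and $p<\tau_d$.

In cases (i) and (ii), a continuous CSP with a continuous network has a continuous solution. In case (i), for fixed $k,d,\mathsf{ord}$, finite instances are solvable deterministically in $O(\log^*n)$ rounds. Finally, every Borel CSP on a Polish space with $p<\tau_d$ has a Baire measurable solution.

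For finite $k$, part (ii) lowers the exponent $s$ of [BY] to $(s+1)/2$. (The result of [BY] also allows infinite ranges.) Part (iii) replaces the polynomial conditions of [BW] for finite asymptotic separation index by the optimal threshold.

## 2. Two finite lemmas

Write $N[v]$ for the closed neighbourhood of $v$. For $v\in U$,
$$Z_U=Z_{U\setminus\{v\}}-w(v)\,Z_{U\setminus N[v]}.\tag{2}$$

Admissible vectors form an open set, and their entries are less than $1$. If $\sum_v w(v)<1$, then induction using (2) gives $1-\sum_{v\in U}w(v)\le Z_U\le1$, so $w$ is admissible. Shearer proved that every constant in $(0,\tau_d)$ is admissible for every finite graph of maximum degree at most $d$ ([Sh]; see also [SS]). Corollary 2 follows by taking a constant slightly below $\tau_d$ or $1/r$.

The first lemma is a standard property of Shearer's region. Linearity along cliques was used for rounding in the finite Local Lemma by Harvey, Srivastava and Vondrák [HSV].

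**Lemma 5.** Let $w$ be admissible for $H$, and let $K$ be a clique of $H$. There are numbers $c_v>0$, for $v\in K$, such that a positive vector $w'$ agreeing with $w$ off $K$ is admissible if and only if $\sum_{v\in K}c_vw'(v)<1$.

*Proof.* Put $V=V(H)$ and $c_v=Z_{V\setminus N[v]}(w)/Z_{V\setminus K}(w)$. An independent set contains at most one vertex of $K$, and $K\subseteq N[v]$ for $v\in K$. Hence
$$Z_V(w')=Z_{V\setminus K}(w)\Big(1-\sum_{v\in K}c_vw'(v)\Big).$$
This proves necessity.

Conversely, if the inequality holds, then $Z_V>0$ along the segment from $w$ to $w'$. Suppose some $Z_U$ vanishes on this segment, and consider the first point where that happens. There all the $Z_{U'}$ are nonnegative, so by (2) they are nonincreasing in $U'$. Thus $Z_V\le Z_U=0$, a contradiction. ∎

The second lemma is the key step. When the sets $K_j$ are all the pairs and $y_j=1$, it is essentially the convexity theorem of [BGR]. We prove the general case by a different argument, using entropy.

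**Lemma 6.** Let $K$ be a nonempty finite set. Let $K_1,\dots,K_m\subseteq K$ be nonempty sets with weights $y_j>0$, such that $\sum_{j:\,u,v\in K_j}y_j\ge1$ for all distinct $u,v\in K$. Let $\mathcal R$ be the set of $t\in[0,\infty)^K$ for which there are vectors $a^j\in(0,\infty)^{K_j}$ with
$$\sum_{v\in K_j}a^j_v<1\quad\text{for all }j,\qquad t_v<\prod_{j:\,v\in K_j}(a_v^j)^{y_j}\quad\text{for all }v.$$
If the average of $t^0,\dots,t^{k-1}\in[0,\infty)^K$ lies in $\mathcal R$, then some $t^i$ lies in $\mathcal R$.

*Proof.* For $\mu\in[0,\infty)^K$ and nonempty $A\subseteq K$, write $\mu(A)=\sum_{v\in A}\mu_v$ and
$$h_A(\mu)=\mu(A)\log\mu(A)-\sum_{v\in A}\mu_v\log\mu_v,\qquad g=\sum_jy_jh_{K_j}.$$
These functions are continuous and homogeneous of degree one. Gibbs' inequality gives
$$h_A(\mu)=\inf\Big\{-\sum_{v\in A}\mu_v\log a_v:\ a_v>0,\ \sum_{v\in A}a_v<1\Big\}.\tag{3}$$
The infimum is unchanged if we allow $\sum_v a_v\le1$.

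*Step 1: $g-h_K$ is concave.* At a positive $\mu$, the second derivative of $h_A$ in the direction $(\mu_v\sigma_v)_v$ is
$$\frac{\big(\sum_{v\in A}\mu_v\sigma_v\big)^2}{\mu(A)}-\sum_{v\in A}\mu_v\sigma_v^2
=-\frac1{\mu(A)}\sum_{\{u,v\}\subseteq A}\mu_u\mu_v(\sigma_u-\sigma_v)^2.$$
The claim follows because, for distinct $u,v$,
$$\sum_{j:\,u,v\in K_j}\frac{y_j}{\mu(K_j)}\ge\frac1{\mu(K)}.$$

*Step 2: choosing $i$.* Take $\varepsilon>0$ so small that the average $s$ of the vectors $s^i=t^i+\varepsilon\mathbf 1$ still lies in $\mathcal R$. Below, logarithms, products and quotients of vectors are taken coordinatewise.

By (3), $g(\mu)\le-\langle\mu,\log s\rangle$. So the concave function $h_K$ lies below the function
$$\Phi(\mu)=-\langle\mu,\log s\rangle-\big(g(\mu)-h_K(\mu)\big),$$
which is convex by Step 1. By the separation theorem, an affine function lies between them on the relatively open probability simplex. Any affine function on the simplex has the form $-\langle\mu,\log q\rangle$ with $q\in(0,\infty)^K$. Thus
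$$h_K(\mu)\le-\langle\mu,\log q\rangle\le\Phi(\mu).\tag{4}$$
Taking $\mu=q/\sum_vq_v$ in the first inequality gives $\sum_vq_v\le1$.

The average over $i$ of $\sum_vq_vs^i_v/s_v$ is $\sum_vq_v$. Choose $i$ with $\sum_vq_vs_v^i/s_v\le1$. By (3) and (4),
$$h_K(\mu)\le-\langle\mu,\log(qs^i/s)\rangle\le\Phi(\mu)+\langle\mu,\log s\rangle-\langle\mu,\log s^i\rangle.$$
Substituting the definition of $\Phi$ gives
$$\langle\mu,\log s^i\rangle\le-g(\mu).\tag{5}$$
By continuity and homogeneity, (5) holds for all $\mu\ge0$.

*Step 3: $t^i\in\mathcal R$.* Let $E$ be the set of $z\in\mathbb R^K$ for which there are positive vectors $a^j$, each of sum less than $1$, such that
$$z_v\le\sum_{j:\,v\in K_j}y_j\log a^j_v\qquad\text{for all }v.$$
The set $E$ is nonempty, convex and closed under decreasing coordinates. By (3), $\sup_{z\in E}\langle\mu,z\rangle=-g(\mu)$ for $\mu\ge0$. For all other $\mu$ the supremum is $+\infty$.

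Hence (5) shows that no hyperplane strictly separates $\log s^i$ from $\overline E$, so $\log s^i\in\overline E$. Since $t^i_v<s^i_v$ for every $v$, some $z\in E$ satisfies $t^i_v<e^{z_v}$ for every $v$. Thus $t^i\in\mathcal R$. ∎

## 3. Proof of Theorem 1

We use the method of conditional probabilities, as in [B1]. As in [BMU], we bound each conditional probability by a product of weights that change during the process.

A *state* consists of a partial colouring $f$ and an admissible vector $w_C$ for each $G[C]$. The graph $G$ and the cover never change. The state is *good* if
$$\mathbb P[v\mid f]<\prod_{C\ni v}w_C(v)^{y_C}\qquad\text{for all }v.\tag{6}$$
By (1), the initial state with $f=\varnothing$ is good. The right side of (6) is at most $1$. So in a good state, every constraint whose domain is fully coloured is satisfied.

### Colouring one variable

Let $x$ be uncoloured in a good state, and put $K=K_x$. If $K$ is empty, give $x$ colour $0$.

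Otherwise let $C_1,\dots,C_m$ be the members of $\mathcal C$ that meet $K$, and put $K_j=K\cap C_j$ and $y_j=y_{C_j}$. Since $K$ is a clique of $G$, these satisfy the hypothesis of Lemma 6. Apply Lemma 5 to the clique $K_j$ of $G[C_j]$ to obtain numbers $c_v^j$. For each colour $i$ and each $v\in K$, set
$$t^i_v=\mathbb P[v\mid f,\ x\mapsto i]\prod_{j:\,v\in K_j}(c^j_v)^{y_j}.$$
By (6) and Lemma 5, the average of the $t^i$ lies in $\mathcal R$, with witnesses $a^j_v=c^j_vw_{C_j}(v)$. By Lemma 6, some $t^i$ lies in $\mathcal R$, say with witnesses $b^j$.

Give $x$ colour $i$, and replace $w_{C_j}(v)$ by $b^j_v/c^j_v$ for $v\in K_j$. The new vectors are admissible by Lemma 5. For $v\in K$, inequality (6) holds by the choice of the $b^j$. For $v\notin K$, neither side of (6) has changed. So the new state is good. By openness, we may take the new entries to be rational.

### Colouring in parallel

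Say that distinct variables $x,x'$ *conflict* if $K_x\cap K_{x'}\ne\varnothing$, or if some $C\in\mathcal C$ meets both $K_x$ and $K_{x'}$. The conflict graph is locally finite.

The step at $x$ reads only the colours on the domains of constraints in $K_x$, and the vectors $w_C$ with $C\cap K_x\ne\varnothing$. It changes only $f(x)$ and the entries of those vectors on $K_x$. Therefore the steps at any set of pairwise nonconflicting variables can be performed simultaneously, and the state stays good.

### Part (a)

The conflict graph is Borel and locally finite, so it has a Borel proper colouring with countably many colours [KST]. Process the colour classes in order.

At each variable, the valid outcomes with rational new entries form a nonempty countable set, and validity is a Borel condition. The Luzin–Novikov theorem therefore gives a Borel choice of outcomes. Each constraint is fully coloured after finitely many rounds, so the union of the partial colourings is a Borel solution.

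### Parts (b) and (c)

Let $R$ witness locality. Conflicting variables are then at distance at most $R$. Take a finite colouring $c$ that is injective on $R$-balls, and process its classes in order.

Everything read at $x$ lies in the $R$-view of $x$, where the variables can be named by their $c$-colours. Fix one valid outcome for each such named input. By induction on the finitely many rounds, there is a fixed $R'$ such that the final value $f(x)$ depends only on the isomorphism type of the $c$-coloured $R'$-view of $x$.

Linial's algorithm [L], applied to $\mathcal N^{2R}$, computes such a $c$ with boundedly many colours in $O(\log^*n)$ rounds. This proves (c).

For (b), take $c$ continuous. It remains to show that the type of the coloured $R'$-view is locally constant in $x$. For this purpose we may refine $c$ to a continuous colouring that is injective on $(R'+1)$-balls.

Let $n_i$ be the partial map sending a point to its neighbour of colour $i$. For clopen $U$, the set $n_i^{-1}(U)$ is the neighbourhood of $U\cap c^{-1}(i)$, which is clopen. So $n_i$ is continuous and has clopen domain. The points of the view are the images of $x$ under compositions of at most $R'$ of these maps, and their colours distinguish them. Hence the coloured, labelled ball is locally constant.

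Finally, fix $B\subseteq k^n$ and colours $i_2,\dots,i_n$. Apply the continuity of $\mathcal B$ with $U_j=c^{-1}(i_j)$. It shows that the set of $z$ for which $B$, placed on $(z,n_{i_2}(z),\dots,n_{i_n}(z))$, belongs to $\mathcal B$ is clopen. There are finitely many such choices, since $\mathcal N$ has bounded degree. So the constraints in the view are locally constant too. ∎

## 4. Group actions

*Proof of Theorem 3.* For $z\in X$, let
$$C_z=\{v:z\in F\cdot\operatorname{dom}(v)\}.$$
Give each nonempty $C_z$ weight $1/|F|$. Two constraints sharing a variable $x$ both lie in $C_z$ for each of the $|F|$ points $z\in Fx$, so this is a cover. Its load is $\mathsf{ord}_F$, and $|C_z|\le|F|\,\mathsf{vdeg}$.

Let $S=D\cup D^{-1}\cup F\cup F^{-1}\cup\{1\}$, and let $\mathcal N$ be the Schreier graph of $S$. Neighbourhoods of clopen sets are clopen. By [B1, Lemma 2.3], the Schreier graph of any finite subset of $\Gamma$ on $X$ has a continuous proper finite colouring. Applying this to powers of $S$ gives identifiers.

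Take a continuous finite colouring $c$ that is injective on $1$-balls, and label $x$ by $(c(\gamma x))_{\gamma\in S}$. A view then determines which neighbour of an interior point $x$ is $\gamma x$. So the cover is local, and the first assertion follows from Corollary 2 and Theorem 1(b).

If $\Gamma$ is amenable, then for every $\varepsilon>0$ there is $F$ with $|FD|\le(1+\varepsilon)|F|$, and so $\mathsf{ord}_F\le1+\varepsilon$. When $p<\tau_d$, choose $\varepsilon$ with $p<\tau_d^{1+\varepsilon}$. ∎

For amenable groups, this extends the correspondence in [B1] between continuous colourings and distributed algorithms to randomized algorithms. We use the terminology of [B1].

**Corollary 7.** Let $\Gamma$ be a countably infinite amenable group, $S\subseteq\Gamma$ a finite set, and $\mathcal P$ a finite set of $S$-connected patterns. Suppose a randomized LOCAL algorithm finds $\mathcal P$-avoiding colourings of $n$-vertex $S$-labelled subgraphs of the Cayley graph in $o(\log n)$ rounds, with failure probability at most $1/n$. Then every free zero-dimensional Polish $\Gamma$-space $X$ has a continuous $\mathcal P$-avoiding colouring, and the problem has a deterministic $O(\log^*n)$-round algorithm.

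*Proof.* We use the reduction of Chang and Pettie [CP]. We may assume that each pattern has $1$ in its domain. Fix a large $n$, and apply the algorithm's local rule for this $n$ to the Schreier graph of $X$.

Whether a pattern occurs at $x$ depends only on the random bits in a ball $Ex$ with $|E|=n^{o(1)}$. This event has probability at most $1/n$, because the ball embeds in an $n$-vertex induced subgraph of the Cayley graph. Approximate the output rule by one that reads finitely many bits at each vertex, so closely that the probability stays at most $2/n$.

Choosing those bits is a continuous CSP of bounded diameter with $p\le2/n$ and $d=n^{o(1)}$. Theorem 3 solves it continuously, which gives the colouring. By [B1, Theorem 1.15], continuous solvability on all such $X$ is equivalent to the existence of a deterministic $O(\log^*n)$-round algorithm. ∎

## 5. Proof of Theorem 4

We obtain covers by the usual level-set decomposition from the theory of amenability and property A.

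**Lemma 8.** For $v\in\mathcal B$, let $\varphi_v:\Xi\to[0,\infty)$ be finitely supported, with each $\xi\in\Xi$ in finitely many supports. Suppose that $\sum_\xi\varphi_v(\xi)\le A$ for every $v$, and that
$$\sum_\xi\min\{\varphi_u(\xi),\varphi_v(\xi)\}\ge m>0$$
for every edge $uv$ of $G$. Then there is a cover of load at most $A/m$.

*Proof.* For nonempty $C$, put
$$y_C=\frac1m\sum_\xi\operatorname{Leb}\big\{t>0:\{v:\varphi_v(\xi)>t\}=C\big\},$$
and keep the sets of positive weight. Each $v$ lies in finitely many of them. For all $u,v$, equal or not,
$$\sum_{C\ni u,v}y_C=\frac1m\sum_\xi\min\{\varphi_u(\xi),\varphi_v(\xi)\}.$$
This gives both the covering condition and the bound on the load. ∎

Call $\sum_\xi\min\{\varphi_u(\xi),\varphi_v(\xi)\}$ the *overlap* of $\varphi_u$ and $\varphi_v$.

In cases (i) and (ii) we take $\Xi=\mathcal B$. Each $\varphi_v$ will be supported in, and canonically determined by, a ball of fixed radius in $G$. The resulting cover is therefore Borel when $\mathcal B$ is Borel, and is local in any network. By Corollary 2 and Theorem 1, it remains to bound the load.

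### (i) Bounded neighbourhood independence

We construct nonnegative, finitely supported vectors $\psi_u\in\ell^2(\mathcal B)$ such that
$$\langle\psi_u,\psi_v\rangle\ge1\quad(v\in N[u]),\qquad\|\psi_u\|\le\rho\sqrt\alpha.\tag{7}$$
Start with $\psi_u=\mathbf 1_{N[u]}$ and $\rho=\sqrt{d+1}$. We show how to reduce $\rho$.

The Motzkin–Straus theorem [MS] says that a probability vector $\beta$ on a graph of independence number at most $\alpha$ satisfies $\sum\beta_v\beta_{v'}\ge1/\alpha$, where the sum is over ordered pairs of equal or adjacent vertices. Apply it to $G[N[u]]$. All inner products of the $\psi_v$ are nonnegative, so (7) shows that every point of $\operatorname{conv}\{\psi_v:v\in N[u]\}$ has squared norm at least $1/\alpha$.

Let $q_u$ be the unique point of least norm in this convex hull, and let $\eta_u=q_u/\|q_u\|^2$. Minimality gives $\langle q_u,\psi_v\rangle\ge\|q_u\|^2$ for $v\in N[u]$. Hence
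$$\eta_u\ge0,\qquad\|\eta_u\|\le\sqrt\alpha,\qquad\langle\eta_u,\psi_v\rangle\ge1\quad(v\in N[u]).$$
Put
$$\psi'_u=\frac{\psi_u+(\rho-1)\eta_u}{\sqrt{2\rho-1}}.$$
For $v\in N[u]$ we get
$$\langle\psi_u',\psi_v'\rangle\ge\frac{1+2(\rho-1)}{2\rho-1}=1,\qquad\|\psi'_u\|\le\sqrt{2\rho-1}\,\sqrt\alpha.$$
So (7) holds with $\sqrt{2\rho-1}$ in place of $\rho$. Under iteration $\rho$ decreases to $1$, and each iteration increases the radius of the construction by one.

Let $A=\alpha\rho^2$ and $\varphi_u=\psi_u^2$, and let $m$ be the overlap on an edge $uv$. By Cauchy–Schwarz,
$$1\le\langle\psi_u,\psi_v\rangle^2\le\Big(\sum\min(\varphi_u,\varphi_v)\Big)\Big(\sum\max(\varphi_u,\varphi_v)\Big)\le m(2A-m).$$
Thus $m\ge A-\sqrt{A^2-1}$, and Lemma 8 gives load at most $A(A+\sqrt{A^2-1})$. After a number of iterations depending only on $d$ and $\alpha$, this is less than $2\alpha^2$. Since $p\le(ed)^{-2\alpha^2}<\tau_d^{2\alpha^2}$, Corollary 2 applies.

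### (ii) Limited growth

Fix $s>\operatorname{egr}(G)$. Let $\pi_u$ be the probability distribution on the component of $u$ that is proportional to $s^{-\operatorname{dist}(u,\cdot)}$. Its mass outside $B_G(u,R)$ tends to $0$ uniformly in $u$.

For an edge $uv$, put $W=\{\pi_u>\pi_v\}$, $a=\pi_v(W)$ and $b=\pi_u(W^c)$. The overlap is $m=a+b$. Any two values of $\pi_u/\pi_v$ differ by a factor of at most $s^2$, so $(1-a)(1-b)\le s^2ab$. Therefore
$$1-m\le(s^2-1)ab\le(s^2-1)m^2/4,$$
which gives $m\ge2/(s+1)$.

Let $\varphi_u$ be $\pi_u$ conditioned on $B_G(u,R)$. Its overlaps on edges are at least $2/(s+1)-o(1)$ as $R\to\infty$. Taking $s$ close to $\operatorname{egr}(G)$ and then $R$ large, we obtain a cover of load at most $(\operatorname{egr}(G)+1)/2+\varepsilon$, for any given $\varepsilon>0$. Corollary 2 applies when $\varepsilon$ is small.

### (iii) Finite asymptotic separation index

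Fix an integer $L>2(s+1)$, and take a partition $U_0,\dots,U_s$ for $R=2L+4$. Let $\Xi$ be the set of components of the graphs $G_X^R[U_i]$. Choose $x_v\in\operatorname{dom}(v)$ in a Borel way, and set
$$\theta_v(Q)=\max\{0,\ L-\operatorname{dist}_{G_X}(x_v,Q)\},\qquad\varphi_v=\theta_v/\|\theta_v\|_1.$$
Then $\|\theta_v\|_1\ge L$. The finiteness conditions of Lemma 8 hold because each $Q$ and each $K_x$ is finite and $G_X$ is locally finite.

For an edge $uv$, the points $x_u,x_v$ are at distance at most $2$. Every $Q$ in the support of $\theta_u$ or $\theta_v$ is within distance $L+2$ of $x_u$, so each $U_i$ contributes at most one such $Q$. Hence $\|\theta_u-\theta_v\|_1\le2(s+1)$. The overlap of $\varphi_u$ and $\varphi_v$ is therefore at least
$$\frac{\sum_Q\min(\theta_u(Q),\theta_v(Q))}{\max(\|\theta_u\|_1,\|\theta_v\|_1)}\ge1-\frac{2(s+1)}L.$$
Lemma 8 gives Borel covers whose load tends to $1$ as $L\to\infty$. Corollary 2 and Theorem 1(a) apply.

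### Baire measurable solutions

Every locally finite Borel graph on a Polish space has asymptotic separation index at most $1$ on some comeager Borel union of components [CJMST, Theorem 4.8(b)]. Apply (iii) on such a set for $G_X$. On its complement use any solution, which exists by Shearer's theorem and compactness. ∎

## 6. Sharpness

**The inequality in (1) must be strict.** Sinkless orientation of a $d$-regular graph has $p=2^{-d}$, which is the boundary case for the cover by edges. It need not have a Borel solution [T].

**The threshold $\tau_d$ in Theorems 3 and 4(iii) is optimal.** We recall Shearer's tree example in variable form. Fix a rational $p_0\in(\tau_d,1)$, and define
$$t_0=p_0,\qquad t_j=\min\{1,\ p_0/(1-t_{j-1})^{d-1}\}.$$
Since $t(1-t)^{d-1}\le\tau_d$ on $[0,1]$, the sequence grows at least geometrically until it reaches $t_h=1$.

Take a complete $(d-1)$-ary tree of height $h$. Give each node $a$ a variable $x_a\in\{0,1/k,\dots,(k-1)/k\}$, where $k$ is a common denominator of the $t_j$. At a node $a$ of height $j$, forbid the event that $x_a<t_j$ and $x_b\ge t_{j-1}$ for every child $b$.

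Each event has probability at most $p_0$ and at most $d$ neighbours. By induction, any solution has $x_a\ge t_j$ at height $j$, which is impossible at the root. If $\Gamma$ is infinite and $X\ne\varnothing$, place copies of this CSP along finitely many disjoint translates of a nonempty clopen set. The result is a continuous CSP of bounded diameter with no solution.

**The exponent in Theorem 4(i) must be at least $\alpha$.** Let $\Gamma$ be the free product of $\alpha$ copies of $\mathbb Z/r\mathbb Z$, and let $Y$ be the free part of $\mathbb N^\Gamma$. The main theorem of Marks [M], applied inductively, shows that whenever Borel sets $A_1,\dots,A_\alpha$ cover $Y$, some $A_i$ contains a whole orbit of the $i$-th factor.

Let each orbit of each factor be a variable that selects one of its $r$ points. Forbid any point from being selected by all $\alpha$ of its orbits. Each neighbourhood in the dependency graph is a union of $\alpha$ cliques, $d=\alpha(r-1)$, and
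$$p=r^{-\alpha}=(1+d/\alpha)^{-\alpha}.$$
Given a Borel solution, let $A_i$ be the set of points not selected by their $i$-th orbit. These sets contradict Marks's theorem.

The best exponent in Theorem 4(i) thus lies between $\alpha$ and $2\alpha^2$. We do not determine it.

## References

- **[B1]** A. Bernshteyn, *Probabilistic constructions in continuous combinatorics and a bridge to distributed algorithms*, Adv. Math. 415 (2023).
- **[B2]** A. Bernshteyn, *Distributed algorithms, the Lovász Local Lemma, and descriptive combinatorics*, Invent. Math. 233 (2023).
- **[BGR]** S. Brandt, C. Grunau, V. Rozhoň, *Generalizing the sharp threshold phenomenon for the distributed complexity of the Lovász Local Lemma*, PODC 2020; arXiv:2006.04625.
- **[BMU]** S. Brandt, Y. Maus, J. Uitto, *A sharp threshold phenomenon for the distributed complexity of the Lovász Local Lemma*, PODC 2019; arXiv:1908.06270.
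- **[BW]** A. Bernshteyn, F. Weilacher, *Borel versions of the Local Lemma and LOCAL algorithms for graphs of finite asymptotic separation index*, arXiv:2308.14941.
- **[BY]** A. Bernshteyn, J. Yu, *Borel Local Lemma: arbitrary random variables and limited exponential growth*, arXiv:2412.11571.
- **[CGMPT]** E. Csóka, Ł. Grabowski, A. Máthé, O. Pikhurko, K. Tyros, *Borel version of the Local Lemma*, arXiv:1605.04877.
- **[CJMST]** C. Conley, S. Jackson, A. Marks, B. Seward, R. Tucker-Drob, *Borel asymptotic dimension and hyperfinite equivalence relations*, Duke Math. J. 172 (2023).
- **[CP]** Y.-J. Chang, S. Pettie, *A time hierarchy theorem for the LOCAL model*, SIAM J. Comput. 48 (2019).
- **[ET]** G. Elek, Á. Timár, *The almost finite–purely infinite dichotomy for minimal amenable ample groupoids*, arXiv:2610.06713.
- **[FGHMN]** M. Flin, M. Ghaffari, M. Halldórsson, Y. Maus, A. Nolin, *LOCAL LLL in poly(log log n) rounds*, arXiv:2610.17133.
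- **[GL]** E. Glasner, C. Liu, *Comparison and almost finiteness for actions of amenable groups*, arXiv:2609.23702.
- **[HSV]** N. Harvey, P. Srivastava, J. Vondrák, *Computing the independence polynomial: from the tree threshold down to the roots*, SODA 2018.
- **[KST]** A. Kechris, S. Solecki, S. Todorcevic, *Borel chromatic numbers*, Adv. Math. 141 (1999).
- **[L]** N. Linial, *Locality in distributed graph algorithms*, SIAM J. Comput. 21 (1992).
- **[M]** A. Marks, *A determinacy approach to Borel combinatorics*, J. Amer. Math. Soc. 29 (2016).
- **[MS]** T. Motzkin, E. Straus, *Maxima for graphs and a new proof of a theorem of Turán*, Canad. J. Math. 17 (1965).
- **[Sh]** J. Shearer, *On a problem of Spencer*, Combinatorica 5 (1985).
- **[SS]** A. Scott, A. Sokal, *The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma*, J. Stat. Phys. 118 (2005).
- **[T]** R. Thornton, *Orienting Borel graphs*, Proc. Amer. Math. Soc. 150 (2022).
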